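\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{toolprop}{Proposition~\ref{frameprop}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\p}[1]{\medskip\noindent\emph{#1}.}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Johnson images beyond the stable range]{The Johnson images of a free group have almost full rank far beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

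\subjclass[2020]{Primary 20F28; Secondary 17B01, 17B40, 20F14}
\keywords{Andreadakis filtration, Johnson homomorphism, free Lie algebra}

\begin{abstract}
The rank of the $k$th quotient of the Andreadakis filtration of $\Aut(F_n)$ is known for $k\le n-2$. We prove that it is asymptotic to $n^{k+2}/(k+1)$ as $n\to\infty$, uniformly for $k\le e^{\sqrt n}$. For fixed large $n$, we show that the ranks of the corresponding quotients for $\Out(F_n)$ grow exponentially in $k$ at a rate between $n-n^{-\sqrt n/3}$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{introsection}

Let $F_n$ be the free group on a set $X$ with $n\ge 3$ elements, and let $\gamma_kF_n$ be the $k$th term of its lower central series. The \textit{Andreadakis filtration} of $\Aut(F_n)$ consists of the groups
\[
\cA_n(k)=\ker\bigl(\Aut(F_n)\to\Aut(F_n/\gamma_{k+1}F_n)\bigr).
\]
Its first term $\cA_n(1)$ is the Torelli group $\IA_n$. Let $L=\bigoplus_{N\ge1}L_N$ be the free Lie algebra over $\Q$ on $X$. The $k$th \textit{Johnson homomorphism} is an embedding
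\[
\tau_k:\bigl(\cA_n(k)/\cA_n(k+1)\bigr)\otimes\Q\hookrightarrow \Hom(L_1,L_{k+1}).
\]
The group $\cA_n(k)/\cA_n(k+1)$ is free abelian of finite rank, and we write $a_n(k)$ for this rank. The following question goes back to the work of Andreadakis~\cite{Andreadakis}.

\begin{question}\label{rankquestion}
How large is $a_n(k)$?
\end{question}

\p{The upper bound} By Witt's formula, the target of $\tau_k$ has dimension $(1+O(1/n))\,n^{k+2}/(k+1)$, uniformly in $k$. Our main result says that the image of $\tau_k$ accounts for almost all of this dimension, in a range of degrees that is exponential in $\sqrt n$.

\begin{theorem}\label{mainthm}
For $1\le k\le e^{\sqrt n}$, we have
\[
a_n(k)=\left(1+O\left(\frac1{\log^2 n}\right)\right)\frac{n^{k+2}}{k+1},
\]
where the implied constant is absolute.
\end{theorem}

If instead $n$ is fixed and $k\to\infty$, then the inner automorphisms already force $a_n(k)^{1/k}\to n$. The growth rate is therefore only of interest modulo inner automorphisms. Let $\cO_n(k)$ be the image of $\cA_n(k)$ in $\Out(F_n)$, and let $o_n(k)$ be the rank of $\cO_n(k)/\cO_n(k+1)$.

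\begin{question}\label{growthquestion}
For fixed $n$, what is the exponential growth rate of $o_n(k)$?
\end{question}

\noindent The automorphisms that multiply one generator by a word in the others show that the rate is at least $n-1$, and the target of $\tau_k$ shows that it is at most $n$. We determine it up to an error that decays faster than any power of $n$.

\begin{theorem}\label{growththm}
For $n\ge10$, we have $\liminf_{k\to\infty}o_n(k)^{1/k}>n-1$. For all sufficiently large $n$, we have
\[
n-n^{-\sqrt n/3}\le\liminf_{k\to\infty}o_n(k)^{1/k}\le\limsup_{k\to\infty}o_n(k)^{1/k}\le n.
\]
\end{theorem}

\noindent These answers are asymptotic, and they fall short of complete ones. We do not compute $a_n(k)$ exactly, and we do not decide whether the rate in Question~\ref{growthquestion} is equal to $n$.

\p{Prior partial answers to Question~\ref{rankquestion}} The map $\tau_1$ is surjective~\cite{Andreadakis}. The image of $\tau_2$ was found by Pettet~\cite{Pettet}. In the \textit{stable range} $2\le k\le n-2$, Satoh~\cite{Satoh} computed the image under $\tau_k$ of the $k$th term of the lower central series of $\IA_n$. Massuyeau--Sakasai~\cite{MassuyeauSakasai} and Darn\'e~\cite{Darne} proved that this is the whole image of $\tau_k$ in that range. Consequently the stable cokernel of $\tau_k$ is the space of cyclic words of length $k$ in $X$. Kosuge~\cite{Kosuge} recently determined the cokernels of brackets between Johnson images, again in a stable range. For $n=3$, Bartholdi~\cite{Bartholdi} carried out computer calculations in low degrees. See Kuno~\cite{Kuno} for a survey.

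The general lower bounds that we know of for $k$ much larger than $n$ come from inner automorphisms, and from automorphisms that multiply or conjugate a generator by words in the other generators; see for instance Cohen--Heap--Pettet~\cite{CohenHeapPettet}. The former contribute a proportion of about $n^{-2}$ of the target of $\tau_k$, and the latter a proportion that decays like $e^{-k/n}$.

\subsection{The outline of the proofs of Theorems~\ref{mainthm} and~\ref{growththm}}

Both theorems come from an estimate that holds in every degree. Set $\omega_m(N)$ equal to the dimension of the degree $N$ part of a free Lie algebra on $m$ generators.

\p{Frames} A \textit{frame of depth $d\ge1$} is a sequence $\bS=(S_1,\ldots,S_d)$ of pairwise disjoint subsets of $X$ with
\[
|S_j|=2(d-j+1).
\]
Its \textit{support} is the set $S=S_1\cup\cdots\cup S_d$, which has $d(d+1)$ elements. Its \textit{relators} are the $2^dd!$ left-normed commutators
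\[
[s_1,s_2,\ldots,s_d]=[\ldots[[s_1,s_2],s_3],\ldots,s_d],\qquad s_j\in S_j.
\]
For $d=1$ these are just the elements of $S_1$. Let $J(\bS)$ be the ideal of $L$ generated by the relators.

\begin{theorem}\label{boundthm}
Let $\bS$ be a frame of depth $d$, let $\sigma=d(d+1)$, and suppose that $n\ge\sigma+2$. Set
\[
b(k)=\dim\bigl(L/J(\bS)\bigr)_{k+1}-\omega_{\sigma+1}(k+1).
\]
Then $a_n(k)\ge(n-\sigma)\,b(k)$ for $k\ge1$, and $o_n(k)\ge b(k)$ for $k\ge2$.
\end{theorem}

\p{From Theorem~\ref{boundthm} to Theorems~\ref{mainthm} and~\ref{growththm}} There are $n^d$ words of length $d$ in $X$, but only $2^dd!$ relators. As a result, the ideal $J(\bS)$ is a negligible part of $L$ in degrees well below $n^d/(2^dd!)$. We take $d$ of order $\sqrt n/\log n$ for Theorem~\ref{mainthm}, and $d$ close to $\sqrt n$ for Theorem~\ref{growththm}.

\subsection{The main technical tool of the paper}

Let $U$ be the free associative $\Q$--algebra on $X$. It is the enveloping algebra of $L$, and we write $u\cdot f$ for the adjoint action of $u\in U$ on $f\in L$. The ideal of $L$ generated by an element $h$ is $\langle h\rangle=U\cdot h$. For a frame $\bS$, let $K(\bS)$ be the two-sided ideal of $U$ generated by the relators of $\bS$. For $Y\subseteq X$, let $L(Y)$ be the subalgebra of $L$ generated by $Y$.

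Let $\fg$ be the Lie algebra generated by the derivations of $L$ of degrees $0$ and $1$. Its part of degree $k\ge1$ lies in the image of $\tau_k$. For $Y\subseteq X$, let $\fg(Y)$ be the subalgebra of $\fg$ consisting of the derivations that vanish on $X\setminus Y$.

\begin{toolprop}
Let $\bS$ be a frame with support $S$, let $t\in X\setminus S$, and let $h\in L(X\setminus(S\cup\{t\}))$ be homogeneous. For every $u\in U$ there is a derivation $\theta\in\fg(S\cup\{t\})$ such that:
\begin{enumerate}
\item $\theta(L)\subseteq\langle h\rangle$, and
\item $\theta(t)=v\cdot h$ for some $v\in u+K(\bS)$.
\end{enumerate}
\end{toolprop}

\p{The idea of the proof} In the stable range, every monomial omits some generator $s$. One can then send $t$ to $s$, and afterwards substitute the desired monomial for $s$. This use of a spare generator is standard; see for example \cite{GuptaGupta,Satoh}. It breaks down for long monomials, since the substitution also affects all other occurrences of $s$.

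We replace the spare generator by a commutator $[r,z]$, where $z\in X$ does not occur in $r$. Substituting $f$ for this occurrence of $z$ consumes the commutator and produces $r\cdot f$. Substituting for any other occurrence of $z$ leaves the commutator intact, so the resulting terms vanish modulo $[r,z]$. We can thus build words that contain many factors $r$, at the price of working modulo the longer relator $[r,z]$. Induction on the length of the relators gives Proposition~\ref{frameprop}.

The calculation is a Lie algebra form of the action of automorphisms on a relation module, as used for instance by Grunewald--Lubotzky~\cite{GrunewaldLubotzky}. The recursive use of commutators to compute with variables that are already occupied is similar in spirit to a construction of Ben-Or and Cleve~\cite{BenOrCleve}.

\subsection{The outline of the paper} The argument has four parts.
\begin{itemize}
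\item Section~\ref{dersection} collects facts about derivations and Johnson homomorphisms.
\item Section~\ref{framesection} proves Proposition~\ref{frameprop} and Theorem~\ref{boundthm}.
\item Section~\ref{sizesection} estimates the size of $L/J(\bS)$.
\item Section~\ref{mainpfsection} proves Theorems~\ref{mainthm} and~\ref{growththm}.
\end{itemize}

\section{Derivations in the Johnson image}\label{dersection}

In this section we relate $\fg$ to the numbers $a_n(k)$ and $o_n(k)$, and we prove two lemmas for use in Section~\ref{framesection}. For background on free Lie algebras, see~\cite{Reutenauer}.

\p{Notation} Let $\Der_k$ be the space of derivations of $L$ that raise degree by $k$. Restriction to $L_1$ identifies $\Der_k$ with $\Hom(L_1,L_{k+1})$. For $s\in X$ and $f\in L$, let $f\partial_s$ be the derivation that sends $s$ to $f$ and the other generators to zero. The Lie algebras $\fg$ and $\fg(Y)$ are graded, and a subscript $k$ denotes the part of degree $k$.

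\p{The Johnson homomorphisms} We use the following standard facts~\cite{Andreadakis,Darne}.
\begin{enumerate}
\item The group commutator makes $\bigoplus_{k\ge1}\cA_n(k)/\cA_n(k+1)$ a Lie ring. After tensoring with $\Q$, the maps $\tau_k$ form an injective homomorphism of Lie algebras into $\bigoplus_{k\ge1}\Der_k$.
\item The image of $\tau_1$ is $\Der_1$.
\item The inner automorphisms in $\cA_n(k)$ are the conjugations by elements of $\gamma_kF_n$, and their images under $\tau_k$ span $\ad(L_k)$.
\end{enumerate}

\begin{lemma}\label{johnsonlemma}
For $k\ge1$, we have $a_n(k)\ge\dim\fg_k$. If $Y$ is a proper subset of $X$ and $k\ge2$, then $o_n(k)\ge\dim\fg(Y)_k$.
\end{lemma}

\begin{proof}
Let $\ft$ be the Lie algebra generated by $\Der_1$. Since $[\Der_0,\Der_1]\subseteq\Der_1$, we have $\fg=\Der_0\oplus\ft$. By facts (1) and (2), the space $\fg_k=\ft_k$ lies in the image of $\tau_k$ for $k\ge1$. This proves the first statement.

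By fact (3), the number $o_n(k)$ is the dimension of the image of $\tau_k$ modulo $\ad(L_k)$. It therefore suffices to show that $\fg(Y)_k\cap\ad(L_k)=0$ for $k\ge2$. Choose $x\in X\setminus Y$. If $f\in L_k$ and $\ad(f)\in\fg(Y)$, then $[f,x]=0$. The centralizer of $x$ in $L$ is $\Q x$, so $f=0$.
\end{proof}

\begin{lemma}\label{elementarylemma}
If $s\in X$ and $f\in L(X\setminus\{s\})$, then $f\partial_s\in\fg(\{s\})$.
\end{lemma}

\begin{proof}
We may assume that $f$ is homogeneous, and we induct on its degree. If the degree is at most two, then $f\partial_s$ lies in $\Der_0$ or $\Der_1$. Otherwise $f$ is a linear combination of elements $[a,f']$ with $a\in X\setminus\{s\}$ and $f'\in L(X\setminus\{s\})$ of smaller degree. Evaluating on generators gives
\[
[a,f']\partial_s=\bigl[f'\partial_s,\,[a,s]\partial_s\bigr].
\]
The right side lies in $\fg$, since $f'\partial_s\in\fg$ by induction and $[a,s]\partial_s\in\Der_1$.
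\end{proof}

\noindent The next lemma will control our error terms. Recall that if $I$ and $J$ are ideals of $L$, then so is $[I,J]$.

\begin{lemma}\label{ideallemma}
Let $I$ and $J$ be ideals of $L$, and let $\theta$ be a derivation with $\theta(L)\subseteq I$. The following hold:
\begin{enumerate}
\item $\theta([J,J])\subseteq[I,J]$,
\item $\theta(w\cdot\rho)-w\cdot\theta(\rho)\in[I,J]$ for all $w\in U$ and $\rho\in J$, and
\item if $I=\langle h\rangle$ and $\eta$ is a derivation with $\eta(h)=0$, then $[\theta,\eta](L)\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the Leibniz rule.

For (2), we may assume that $w$ is a word in $X$, and we induct on its length. The case $w=1$ is trivial. If $w=aw'$ with $a\in X$, then
\[
\theta(w\cdot\rho)-w\cdot\theta(\rho)=[\theta(a),w'\cdot\rho]+\bigl[a,\ \theta(w'\cdot\rho)-w'\cdot\theta(\rho)\bigr].
\]
The first summand lies in $[I,J]$. So does the second, by induction.

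For (3), extend $\eta$ to a derivation of $U$. Then $\eta(w\cdot h)=\eta(w)\cdot h$ for all $w\in U$, so $\eta(I)\subseteq I$. Hence both $\theta\eta$ and $\eta\theta$ map $L$ into $I$.
\end{proof}

\section{Realizing words modulo long commutators}\label{framesection}

Our aim in this section is to prove the following proposition, and then to deduce Theorem~\ref{boundthm} from it.

\begin{prop}\label{frameprop}
Let $\bS$ be a frame with support $S$, let $t\in X\setminus S$, and let $h\in L(X\setminus(S\cup\{t\}))$ be homogeneous. For every $u\in U$ there is a derivation $\theta\in\fg(S\cup\{t\})$ such that:
\begin{enumerate}
\item $\theta(L)\subseteq\langle h\rangle$, and
\item $\theta(t)=v\cdot h$ for some $v\in u+K(\bS)$.
\end{enumerate}
\end{prop}

\noindent Note that $u$ may involve every generator, including $t$ and the elements of $S$.

\begin{proof}
Let $T$ be the set of $u\in U$ for which such a $\theta$ exists. It is a linear subspace of $U$, and taking $\theta=0$ shows that it contains $K(\bS)$. Since $h$ is homogeneous and the spaces $\fg(S\cup\{t\})$, $\langle h\rangle$ and $K(\bS)$ are graded, the subspace $T$ is graded. We prove that $T=U$ by induction on the depth $d$ of $\bS$, for all choices of $\bS$, $t$ and $h$ at once.

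\p{Base case: $d=1$} Let $u$ be a word in $X$. If $u$ contains a letter of $S$, then $u\in K(\bS)\subseteq T$. Otherwise choose $s\in S$. Then $u\cdot h\in L(X\setminus\{s\})$, so by Lemma~\ref{elementarylemma} the derivation
\[
\theta=\bigl[(u\cdot h)\partial_s,\ s\partial_t\bigr]
\]
lies in $\fg(S\cup\{t\})$. We have $\theta(t)=u\cdot h$. The derivation $(u\cdot h)\partial_s$ maps $L$ into $\langle h\rangle$, and $s\partial_t$ kills $h$. Hence $\theta(L)\subseteq\langle h\rangle$ by Lemma~\ref{ideallemma}(3), and $u\in T$.

\p{Inductive step: $d\ge2$} Write $J=J(\bS)$. Let
\[
R=\{[s_1,\ldots,s_{d-1}]: s_j\in S_j\},
\]
so that the relators of $\bS$ are the elements $[r,z]$ with $r\in R$ and $z\in S_d$. Let $M$ be the two-sided ideal of $U$ generated by $R$, and set $M^0=U$. We will show that
\begin{equation}\label{powereq}
M^p\subseteq T+M^{p+1}\qquad\text{for all }p\ge0.
\end{equation}
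This suffices. Indeed, it gives $U=T+M^p$ for all $p$. Both $T$ and $M^p$ are graded, and $M^p$ is zero in degrees less than $p$, so it follows that $T=U$.

The space $M^p$ is spanned by elements
\[
u=u_0r_1u_1r_2\cdots r_pu_p,\qquad u_i\in U,\quad r_i\in R.
\]
Fix such an element. We prove that $u\in T+M^{p+1}$ in three steps.

\p{Step 1: realizing each $u_i$} Set $z_0=t$. Since $|S_d|=2$, we can choose $z_1,\ldots,z_p\in S_d$ so that consecutive terms are distinct. Set
\[
\rho_i=[r_i,z_i]\quad\text{for }1\le i\le p,\qquad\rho_{p+1}=h.
\]
The elements $\rho_1,\ldots,\rho_p$ are relators of $\bS$, so they lie in $J$.

Let $0\le i\le p$. Each element of $R$ involves exactly one letter of $S_j$ for each $j\le d-1$. We can therefore delete two letters from each such $S_j$ so as to remove all the letters of $r_i$ and $r_{i+1}$. Here the undefined elements $r_0$ and $r_{p+1}$ are ignored. The sets that remain form a frame $\bS^i$ of depth $d-1$, whose support we denote by $S^i$. The relators of $\bS^i$ belong to $R$, so $K(\bS^i)\subseteq M$.

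The letter $z_i$ does not lie in $S^i$. Moreover $\rho_{i+1}$ involves no letter of $S^i\cup\{z_i\}$. For $i<p$, this follows from the choice of $\bS^i$ and from the fact that $z_{i+1}\in S_d\setminus\{z_i\}$. For $i=p$, it follows from the hypothesis on $h$. The inductive hypothesis thus applies to the frame $\bS^i$, the letter $z_i$, the element $\rho_{i+1}$, and $u_i\in U$. It provides $\theta_i\in\fg(S^i\cup\{z_i\})$ and $v_i\in u_i+M$ such that
\begin{equation}\label{thetaeq}
\theta_i(L)\subseteq\langle\rho_{i+1}\rangle\qquad\text{and}\qquad\theta_i(z_i)=v_i\cdot\rho_{i+1}.
\end{equation}
For $i\ge1$, neither $t$ nor any letter of $r_i$ lies in $S^i\cup\{z_i\}$. Hence
\begin{equation}\label{consumeeq}
\theta_i(t)=0\qquad\text{and}\qquad\theta_i(\rho_i)=[r_i,\theta_i(z_i)]=(r_iv_i)\cdot\rho_{i+1}
\end{equation}
for $1\le i\le p$.

\p{Step 2: joining the pieces} Define
\[
\Theta_0=\theta_0,\qquad\Theta_i=[\theta_i,\Theta_{i-1}],\qquad w_i=v_0r_1v_1\cdots r_iv_i.
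\]
Every $\Theta_i$ lies in $\fg(S\cup\{t\})$. We claim that
\begin{equation}\label{chaineq}
\Theta_i(t)\in w_i\cdot\rho_{i+1}+\bigl[\langle\rho_{i+1}\rangle,J\bigr]\qquad\text{for }0\le i\le p.
\end{equation}
For $i=0$, this follows from \eqref{thetaeq}. Suppose that $1\le i\le p$ and that \eqref{chaineq} holds for $i-1$. Since $\rho_i\in J$, we have
\[
\Theta_{i-1}(t)\in w_{i-1}\cdot\rho_i+[J,J].
\]
As $\theta_i(t)=0$, we have $\Theta_i(t)=\theta_i(\Theta_{i-1}(t))$. Parts (1) and (2) of Lemma~\ref{ideallemma}, applied to $\theta_i$ and $I=\langle\rho_{i+1}\rangle$, now give
\[
\Theta_i(t)\in w_{i-1}\cdot\theta_i(\rho_i)+\bigl[\langle\rho_{i+1}\rangle,J\bigr].
\]
By \eqref{consumeeq}, we have $w_{i-1}\cdot\theta_i(\rho_i)=w_i\cdot\rho_{i+1}$. This proves the claim.

\p{Step 3: the element $w_p$ lies in $T$} We check that $\Theta_p$ satisfies the two conditions of the proposition for $w_p$.

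By \eqref{thetaeq}, we have $\theta_p(L)\subseteq\langle h\rangle$. This is condition (1) if $p=0$. If $p\ge1$, then $\Theta_{p-1}$ kills $h$ because it lies in $\fg(S\cup\{t\})$, and condition (1) follows from Lemma~\ref{ideallemma}(3).

For $f\in J$ and $w\in U$, we have $[f,w\cdot h]=(fw)\cdot h$, and $fw\in K(\bS)$ since $J\subseteq K(\bS)$. Hence $[\langle h\rangle,J]\subseteq K(\bS)\cdot h$. The case $i=p$ of \eqref{chaineq} therefore says that $\Theta_p(t)\in(w_p+K(\bS))\cdot h$, which is condition (2).

Thus $w_p\in T$. Finally, write $v_i=u_i+e_i$ with $e_i\in M$, and expand $w_p$. Every term other than $u$ contains the $p$ factors $r_1,\ldots,r_p$ and at least one factor $e_i$. So $w_p-u\in M^{p+1}$, which proves \eqref{powereq}.
\end{proof}

\noindent We can now bound the dimension of the Johnson image from below.

\begin{proof}[Proof of Theorem~\ref{boundthm}]
Let $S$ be the support of $\bS$, let $J=J(\bS)$, and fix $k\ge1$. For $t\in X\setminus S$, set
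\[
V_t=\{\theta(t):\theta\in\fg(S\cup\{t\})_k\}\subseteq L_{k+1}.
\]
We have
\[
L=L(S\cup\{t\})+\sum_{x\in X\setminus(S\cup\{t\})}\langle x\rangle.
\]
The ideal $K(\bS)$ acts by zero on $L/J$, so $K(\bS)\cdot x\subseteq J$ for every $x\in X$. Apply Proposition~\ref{frameprop} with $h=x\in X\setminus(S\cup\{t\})$ and pass to homogeneous components. This shows that $\langle x\rangle_{k+1}\subseteq V_t+J_{k+1}$. Therefore
\[
L_{k+1}=V_t+J_{k+1}+L(S\cup\{t\})_{k+1},
\]
and hence $\dim V_t\ge b(k)$.

Consider the evaluation map
\[
\fg_k\to\bigoplus_{t\in X\setminus S}L_{k+1},\qquad\theta\mapsto(\theta(t))_{t\in X\setminus S}.
\]
An element of $\fg(S\cup\{t\})$ kills every letter of $X\setminus S$ other than $t$, so the image of this map contains $\bigoplus_tV_t$. It follows that $\dim\fg_k\ge(n-\sigma)\,b(k)$. We also have $\dim\fg(S\cup\{t\})_k\ge b(k)$, and $S\cup\{t\}$ is a proper subset of $X$ since $n\ge\sigma+2$. Both inequalities of the theorem now follow from Lemma~\ref{johnsonlemma}.
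\end{proof}

\section{The size of $L/J(\bS)$}\label{sizesection}

Throughout this section, $\bS$ is a frame of depth $d\ge2$. We set $J=J(\bS)$, $\sigma=d(d+1)$ and $m=2^dd!$, and we assume that $n\ge\sigma+2$. We give two estimates for the number $b(k)$ of Theorem~\ref{boundthm}. Lemma~\ref{uniformlemma} is uniform in all parameters, while Lemma~\ref{ratelemma} describes $L/J$ as the degree tends to infinity.

\p{Witt's formula} The number $N\omega_q(N)$ counts the words of length $N$ in $q$ letters that are not proper powers. In particular, for $q\ge2$ we have
\begin{equation}\label{witteq}
q^N-2q^{N/2}\le N\omega_q(N)\le q^N.
\end{equation}

\begin{lemma}\label{uniformlemma}
For all $k\ge1$, we have
\[
\frac{b(k)}{\omega_n(k+1)}\ge1-2\left(\frac{\sigma+1}{n}\right)^2-2(k+1)\left(\frac{2d}{n}\right)^d.
\]
\end{lemma}

\begin{proof}
Let $N=k+1$. Since $N\ge2$ and $n\ge4$, inequality \eqref{witteq} gives $\omega_n(N)\ge n^N/(2N)$ and $\omega_{\sigma+1}(N)\le(\sigma+1)^N/N$. Hence
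\[
\frac{\omega_{\sigma+1}(N)}{\omega_n(N)}\le2\left(\frac{\sigma+1}{n}\right)^N\le2\left(\frac{\sigma+1}{n}\right)^2.
\]
The space $J_N$ is zero for $N<d$. For $N\ge d$, it is spanned by the elements $w\cdot\rho$, where $\rho$ is a relator and $w$ is a word of length $N-d$. In both cases $\dim J_N\le mn^{N-d}\le(2d)^dn^{N-d}$, so
\[
\frac{\dim J_N}{\omega_n(N)}\le2N\left(\frac{2d}{n}\right)^d.
\]
Since $b(k)=\omega_n(N)-\dim J_N-\omega_{\sigma+1}(N)$, the lemma follows.
\end{proof}

\noindent The Hilbert series computation in the next proof is an instance of Anick's criterion for strongly free sets of relators~\cite{Anick}.

\begin{lemma}\label{ratelemma}
Suppose that $m<(n/2)^d$. The polynomial $P(\zeta)=\zeta^d-n\zeta^{d-1}+m$ has a unique root $\lambda$ in the interval $(n/2,n)$, and
\[
\dim(L/J)_N\sim\frac{\lambda^N}{N}\qquad\text{as }N\to\infty.
\]
\end{lemma}

\begin{proof}
We compute the Hilbert series of $U/K(\bS)$, which is the enveloping algebra of $L/J$, and then pass to $L/J$.

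\p{The enveloping algebra} Order $X$ so that the letters of $S_1$ are the largest, and order words first by length and then lexicographically. In the expansion of a relator $[s_1,\ldots,s_d]$, the only word that begins with a letter of $S_1$ is $s_1s_2\cdots s_d$. This is therefore the leading word of the relator. Call these $m$ words \textit{forbidden}.

A forbidden word has a letter of $S_1$ in its first position and nowhere else, so two distinct occurrences of forbidden words never overlap. By the diamond lemma~\cite{Bergman}, the words with no forbidden subword form a basis of $U/K(\bS)$. Let $c_N$ be the number of basis words of length $N$, with $c_N=0$ for $N<0$. Appending a letter to a basis word of length $N-1$ gives either a basis word, or a basis word of length $N-d$ followed by a forbidden word. Since there are no overlaps, every word of these two kinds arises in this way. Hence $nc_{N-1}=c_N+mc_{N-d}$ for $N\ge1$, and
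\[
\sum_{N\ge0}c_Nz^N=\frac1{1-nz+mz^d}.
\]

\p{The roots of $P$} On the circle $|\zeta|=n/2$, we have
\[
|\zeta^d+m|<2(n/2)^d=|n\zeta^{d-1}|.
\]
By Rouch\'e's theorem, exactly $d-1$ roots of $P$ have modulus less than $n/2$. Since $P(n/2)<0<P(n)$, the remaining root $\lambda$ lies in $(n/2,n)$. Let $\pi_N$ be the sum of the $N$th powers of the roots of $P$. Then $\pi_N\sim\lambda^N$ and $|\pi_N|\le d\lambda^N$.

\p{The Lie algebra} Let $\ell_N=\dim(L/J)_N$. The Poincar\'e--Birkhoff--Witt theorem gives
\[
\prod_{N\ge1}(1-z^N)^{\ell_N}=1-nz+mz^d=\prod_{P(\zeta)=0}(1-\zeta z),
\]
where roots are counted with multiplicity. Taking logarithms gives $\sum_{j\mid N}j\ell_j=\pi_N$. By M\"obius inversion, $N\ell_N=\pi_N+O(N\lambda^{N/2})$, which proves the lemma.
\end{proof}

\section{The proofs of Theorems~\ref{mainthm} and~\ref{growththm}}\label{mainpfsection}

It remains to choose the depth of the frame. Whenever $d(d+1)+2\le n$, the set $X$ contains a frame of depth $d$ to which Theorem~\ref{boundthm} applies.

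\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since $\tau_k$ is injective, we have $a_n(k)\le n\,\omega_n(k+1)$. By \eqref{witteq},
\begin{equation}\label{targeteq}
\left(1-\frac2n\right)\frac{n^{k+2}}{k+1}\le n\,\omega_n(k+1)\le\frac{n^{k+2}}{k+1}.
\end{equation}
This gives the upper bound. For the lower bound we may assume that $n$ is large, since finitely many values of $n$ can be absorbed into the implied constant. Let
\[
d=\left\lceil\frac{3\sqrt n}{\log n}\right\rceil.
\]
Then $d\ge2$ and $2d\le\sqrt n$, and $\sigma=d(d+1)$ satisfies $\sigma+2\le n$ and $\sigma/n=O(1/\log^2n)$. Furthermore,
\[
\left(\frac{2d}{n}\right)^d\le n^{-d/2}\le e^{-3\sqrt n/2}.
\]
If $1\le k\le e^{\sqrt n}$, then Theorem~\ref{boundthm} and Lemma~\ref{uniformlemma} give
\begin{align*}
\frac{a_n(k)}{n\,\omega_n(k+1)}&\ge\left(1-\frac\sigma n\right)\left(1-2\left(\frac{\sigma+1}{n}\right)^2-4e^{-\sqrt n/2}\right)\\
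&=1-O\left(\frac1{\log^2n}\right).
\end{align*}
Together with \eqref{targeteq}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growththm}]
The upper bound follows from $o_n(k)\le a_n(k)\le n^{k+2}$.

Suppose that $d\ge2$ satisfies $\sigma+2\le n$ and $m<(n/2)^d$, where $\sigma=d(d+1)$ and $m=2^dd!$. Let $\lambda$ be the root given by Lemma~\ref{ratelemma}, and suppose also that $\lambda>n-1$. Then $\lambda>\sigma+1$, so $\omega_{\sigma+1}(N)=o(\lambda^N/N)$ by \eqref{witteq}. Lemma~\ref{ratelemma} then gives $b(k)\sim\lambda^{k+1}/(k+1)$, and Theorem~\ref{boundthm} gives
\begin{equation}\label{rateeq}
\liminf_{k\to\infty}o_n(k)^{1/k}\ge\lambda.
\end{equation}
We apply this with two values of $d$.

\p{The bound for $n\ge10$} Take $d=2$, so that $\sigma=6$ and $m=8<(n/2)^2$. We have $P(n-1)=9-n<0<P(n)$, so $\lambda>n-1$. The first statement follows from \eqref{rateeq}.

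\p{The bound for large $n$} Take $d=\lfloor\sqrt n\rfloor-1$ with $n>16$. Then $\sigma\le n-\sqrt n\le n-2$, and
\[
\frac{m}{(n/2)^d}\le\left(\frac{4d}{n}\right)^d\le\left(\frac4{\sqrt n}\right)^d<1.
\]
Since $P(\lambda)=0$ and $\lambda>n/2$, we have
\[
n-\lambda=\frac{m}{\lambda^{d-1}}<\frac n2\left(\frac4{\sqrt n}\right)^d=n^{-(1/2+o(1))\sqrt n}.
\]
For large $n$ this is less than $n^{-\sqrt n/3}$, and in particular $\lambda>n-1$. The second statement follows from \eqref{rateeq}.
\end{proof}

\end{document}
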